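# Exact phase structure of an attractive bosonic Josephson junction in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the metastable states of an attractive Bose-Einstein condensate in a harmonic waveguide, using the full three-dimensional Gross-Pitaevskii equation. For an axial double well with a sufficiently high barrier we classify all of them, at every interaction strength. As the attraction grows there is first exactly one state (Josephson phase), then exactly two mirror-image states (spontaneous symmetry breaking), and then none (collapse). We derive sharp asymptotic formulas for both phase boundaries. We also prove that no axial potential can hold a metastable condensate with $N|a_s|\ge 2a_\perp$.

---

A condensate divided by a barrier along the axis of a waveguide forms a bosonic Josephson junction [1]. If the atoms attract each other, two instabilities compete: spontaneous symmetry breaking (SSB), in which the cloud favors one well [2], and collapse [3]. The two-mode Josephson equations [4] describe only the first. Collapse in a double well was simulated in Ref. [5]. Mazzarella and Salasnich [6] then placed the Josephson, SSB and collapse phases on one diagram, by solving numerically the nonpolynomial Schrödinger equation (NPSE) and the 3D Gross-Pitaevskii equation (GPE). Similar diagrams have been computed for other traps [7].

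Rigorous results cover parts of this picture. The SSB bifurcation is established at weak nonlinearity and in one dimension [8]. For a uniform waveguide, existence and uniqueness of stable states are known at weak coupling, and both ends of the stationary branch have been analyzed [9]. The atom number has been bounded in harmonic traps and in bounded domains [10]. We know of no rigorous determination of the collapse line of a junction.

In this paper we prove the entire three-phase diagram of the 3D GPE for high barriers and for a general shape of the wells. The result covers every metastable state, whereas a numerical relaxation finds only those it converges to. We also bound the collapse threshold from both sides at every barrier height, with an upper bound that does not depend on the axial potential.

Consider $N$ atoms with scattering length $a_s<0$. Lengths are measured in units of the transverse oscillator length $a_\perp$ and energies in units of $\hbar\omega_\perp$. The interaction strength is $\Gamma=2Na_s/a_\perp$. With $x\in\mathbb R$, $y\in\mathbb R^2$ and $\rho=|y|$, the one-body Hamiltonian is
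$$H=h+h_\perp,\qquad h=-\tfrac12\partial_x^2+V(x),\qquad h_\perp=-\tfrac12\nabla_y^2+\tfrac12\rho^2, \tag{1}$$
where $V\ge0$ is continuous. Let $e_0$ be the bottom of the spectrum of $h$, and put $E_0=1+e_0$ and $D=H-E_0\ge0$. If $\Psi$ is the normalized wave function and $u=\sqrt{2\pi|\Gamma|}\,\Psi$, the GPE energy and norm become
$$\mathcal E[u]=\langle u,Du\rangle-\tfrac12\int|u|^4,\qquad M=\int|u|^2=2\pi|\Gamma|. \tag{2}$$
This energy is unbounded below. A *metastable state* is a local minimizer of $\mathcal E$ at fixed $M$ in the form domain of $H$, counted up to a constant phase. The *collapse phase* is the set of parameters with no metastable state.

Let $Q_d$ be the positive, radial, decaying solution of $-\nabla^2Q+Q=Q^3$ in $\mathbb R^d$. We write $a_d=\int Q_d^2$, $I_2=\int\rho^2Q_2^2$ and $I_6=\int Q_2^6$. The standard values are $a_2\simeq11.70$, $a_3\simeq18.9$, $I_2\simeq13.9$ and $I_6\simeq71$.

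**Theorem 1.** *(a) For every $V$, a metastable state can exist only if $|\Gamma|<4$.*

*(b) Suppose that $V$ is not constant, tends to a finite limit $V_\infty$ as $|x|\to\infty$, and satisfies $V\le V_\infty$. Then a metastable state exists whenever*
$$0<|\Gamma|\le \frac{a_3}{2\pi\sqrt{8E_0}}\simeq\frac{1.06}{\sqrt{E_0}}. \tag{3}$$

For the junction we take $V=U_0v(x)$. The fixed profile $v$ is smooth and even, has bounded derivatives, and satisfies $0\le v\le\lim_{|x|\to\infty}v<\infty$ and $v(0)=1$. It vanishes only at $\pm x_0$, where $v''>0$. A Pöschl-Teller double well of fixed shape, the type used in Ref. [6], is an example.

Let $\phi_0,\phi_1$ be the two lowest normalized eigenfunctions of $h$, both positive for $x>0$, with eigenvalues $e_0$ and $e_0+2K$. Define
$$\omega=\sqrt{U_0v''(x_0)},\qquad \phi_{R,L}=\frac{\phi_0\pm\phi_1}{\sqrt2},\qquad J=\int\phi_R^4\,dx .$$

**Theorem 2.** *For all sufficiently large $U_0$ there are thresholds $0<|\Gamma_{SSB}|<|\Gamma_C|$ with the following properties.*

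- *For $0<|\Gamma|\le|\Gamma_{SSB}|$ there is exactly one metastable state, and it is even in $x$.*
- *For $|\Gamma_{SSB}|<|\Gamma|<|\Gamma_C|$ there are exactly two, and $x\to-x$ exchanges them.*
- *For $|\Gamma|\ge|\Gamma_C|$ there is none.*

*As $U_0\to\infty$, for some $c>0$,*
$$|\Gamma_{SSB}|=\frac{2K}{J}\left[1+O(e^{-c\omega})\right],\qquad |\Gamma_C|=\frac{a_2}{4\pi J}\left[1-\frac{B+o(1)}{\omega^{2/3}}\right], \tag{4}$$
*where $J\sim\sqrt{\omega/2\pi}$ and*
$$B=\frac{3}{4a_2}\,I_2^{1/3}(4\beta I_6)^{2/3}\simeq1.1,\qquad \beta=\ln(8-4\sqrt3). \tag{5}$$

We begin with properties that hold for any $V$. A metastable state solves
$$(D+\lambda)u=|u|^2u, \tag{6}$$
where $E_0-\lambda$ is the chemical potential, and it is bounded by elliptic regularity. For complex $\varphi\perp u$ the second variation gives
$$\langle\varphi,(D+\lambda-|u|^2)\varphi\rangle\ge2\int(\mathrm{Re}\,\bar u\varphi)^2\ge0 .$$
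Hence $D+\lambda-|u|^2\ge0$, and $u$ is the ground state of this operator. It follows that $\lambda\ge0$ and that we may take $u>0$.

The operator $\mathcal L=D+\lambda-3u^2$ is nonnegative on real functions orthogonal to $u$. In particular, its number of negative directions (its *index*) is at most one. For bounded Lipschitz $\chi$, Eq. (6) gives
$$\langle u\chi,\mathcal L\,u\chi\rangle=\tfrac12\int u^2|\nabla\chi|^2-2\int u^4\chi^2 . \tag{7}$$

Every positive finite-energy solution of Eq. (6) is narrower than the transverse Gaussian:
$$e^{\rho^2/2}\,u(x,y)\ \text{ is radial in } y \text{ and nonincreasing in }\rho. \tag{8}$$

We first prove this for $u$ itself, by moving planes [11]. For $t>0$ let $u_t$ be the reflection of $u$ in the plane $y_1=t$, and put $w=u-u_t$ on $y_1>t$. Then
$$(D+\lambda-u^2-uu_t-u_t^2)\,w=-2t(y_1-t)u_t<0 .$$
On functions supported in $y_1>0$ we have $D\ge1$. Testing with the positive part $w^+$ therefore gives
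$$\|w^+\|_{H^1}^2\le C\Big(\int_{w>0}u^4\Big)^{1/2}\|w^+\|_{H^1}^2,$$
with $C$ independent of $t$. So $w\le0$ for large $t$. Whenever $w\le0$, the strong maximum principle gives $w<0$, and the integral is small for nearby $t$. The set of $t>0$ with $w\le0$ is thus nonempty, open and closed, so it is all of $(0,\infty)$. Since the direction $y_1$ is arbitrary, $u$ is radial and nonincreasing.

Now consider the closed cone of nonnegative $L^2$ functions with property (8). It is preserved by $e^{-th}$ and by multiplication by $e^{tu^2}$. Mehler's formula shows that $e^{-th_\perp}$ also preserves it, because convolution with a Gaussian preserves radial monotonicity. By Trotter's formula the cone is invariant under $e^{-t(D+\lambda-u^2)}$. As $t\to\infty$ this semigroup converges strongly to the projection onto $u$, which proves (8).

We can now prove Theorem 1(a). In Eq. (7) take for $\chi$ a coordinate, truncated at $\pm R$, minus its mean with respect to $u^2$. Then $\int u^4\chi^2\le M/4$, which also keeps the means bounded as $R\to\infty$. The means of $y_1,y_2$ vanish by symmetry. Fatou's lemma gives, for some $\bar x$,
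$$\int u^4\,[\,2(x-\bar x)^2+\rho^2\,]\le M .$$
Let $\Theta(\rho)\ge0$ be nonincreasing, with Gaussian mean $\bar\Theta=\int_0^\infty2\rho e^{-\rho^2}\Theta\,d\rho$. By (8) and Chebyshev's inequality for monotone functions, $\int u^2\Theta\ge\bar\Theta M$. The Cauchy-Schwarz inequality then yields
$$\bar\Theta^2M^2\le M\int\frac{\Theta^2\,dx\,d^2y}{2(x-\bar x)^2+\rho^2}=\sqrt2\,\pi^2M\int_0^\infty\Theta^2d\rho .$$
Choose $\Theta=1$ for $\rho\le1$, $\Theta=(4-\rho^2)/3$ for $1\le\rho\le2$, and $\Theta=0$ beyond. The result is
$$|\Gamma|\le\frac{\pi}{\sqrt2}\,\frac{188}{135}\left[1-\frac{e^{-1}-e^{-4}}{3}\right]^{-2}<3.97 . \tag{9}$$

For Theorem 1(b) we use the relation between action and energy minimizers, in the spirit of Ref. [12]. For $\lambda>0$ let
$$S(\lambda)=\inf_{u\neq0}\frac{\langle u,(D+\lambda)u\rangle}{\|u\|_4^2},\qquad F_M(\lambda)=\tfrac12S(\lambda)^2-M\lambda . \tag{10}$$
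The infimum is attained by concentration-compactness [13]. Indeed, only axial translations can spoil compactness, and $S$ is strictly smaller than its value for $V\equiv V_\infty$.

A minimizer can be chosen positive and normalized to solve Eq. (6). We then call it an *action minimizer*. It satisfies $\|u\|_4^2=S$. Its operator $\mathcal L$ is nonnegative on the orthogonal complement of $u^3$, so its index is at most one. The function $S$ is concave and strictly increasing, and an action minimizer $u$ at $\lambda$ gives
$$S(\lambda')\le S(\lambda)+(\lambda'-\lambda)\|u\|_2^2/S(\lambda). \tag{11}$$

*If $F_M$ has a local minimum at $\lambda>0$, every action minimizer $u$ at $\lambda$ is metastable with norm $M$.* To see this, note first that Eq. (11) forces $\|u\|_2^2=M$. If $\tilde u$ is close to $u$ and has the same norm, then $\|\tilde u\|_4^2=S(\lambda')$ for some $\lambda'$ close to $\lambda$. Hence
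$$\mathcal E[\tilde u]\ge F_M(\lambda')\ge F_M(\lambda)=\mathcal E[u]. \tag{12}$$

The linear ground state, used as a trial function, gives $S\le C\lambda$. So $F_M(0^+)=0$ and $F_M<0$ for small $\lambda$. On the other hand, $D+2E_0\ge-\frac12\nabla^2+E_0$. The infimum for the latter operator is attained by a rescaled $Q_3$, and $\int Q_3^4=4a_3$ [14]. This gives $S(2E_0)^2\ge a_3\sqrt{2E_0}$. Under condition (3) we get $F_M(2E_0)\ge0$, so $F_M$ has a minimum inside $(0,2E_0)$. This proves Theorem 1.

We now turn to Theorem 2. From here on $C,c>0$ denote constants independent of $U_0$. We use three known results.

(A) As $U_0\to\infty$ [15], one has $e_0\sim\omega/2$, $\ln K\sim-\int_{-x_0}^{x_0}\sqrt{2V}\,dx$ and $\int|\phi_L\phi_R|\,dx=O(e^{-c\omega})$. Apart from $0$ and $2K$, the spectrum of $T=h-e_0$ lies above $(1-o(1))\omega$. Centered at $x_0$ and rescaled by $\sqrt\omega$, the function $\phi_R$ stays bounded and tends in $L^2$ to the oscillator ground state.

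(B) For $z>0$, the only positive radial decaying solution of $-\frac12\nabla^2W+zW=W^3$ in the plane is $W_z=\sqrt z\,Q_2(\sqrt{2z}\,\cdot)$. Its linearized operator has no radial kernel [14].

(C) The planar equation $(h_\perp-1+\lambda)w=w^3$ has a positive finite-energy solution $w_\lambda$ exactly when $\lambda>0$, and it is unique [16]. Its linearized operator has no radial kernel, and $\frac{d}{d\lambda}\int w_\lambda^2>0$ for all $\lambda>0$ [17].

The proof has six steps. The first three show that every metastable state is nearly planar. The next two put all such states on one curve and determine the norm along it. The last identifies the metastable part of the curve.

*(i) Metastable states satisfy $m^2=o(\omega)$ uniformly, where $m=\max u$.* Equation (6) gives $\lambda M\le\int u^4$, so $0<\lambda\le m^2$. Suppose that $m^2\ge c\omega$ along a sequence with $U_0\to\infty$. At a maximum point $(x_m,0)$ the equation gives $V(x_m)\le E_0+m^2\le Cm^2$.

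Rescale lengths about this point by $1/m$, and divide $u$ by $m$. The potentials $m^{-2}V(x_m+x/m)$ are nonnegative and bounded at $x=0$. Their second derivatives are bounded and their third derivatives tend to zero. A subsequence therefore converges to a constant or to a parabola, while the transverse trap disappears. Elliptic estimates give a limit $f$ with
$$(h_\infty-\tfrac12\nabla_y^2-\mu)f=f^3,\qquad 0<f\le f(0)=1, \tag{13}$$
where $h_\infty$ is the limiting axial Hamiltonian. The linearized operator $\mathcal L_\infty$ is nonnegative on test functions orthogonal to $f$.

In particular, $\mathcal L_\infty\ge0$ outside some ball, which implies integrability as in Ref. [18]. For $\theta$ compactly supported outside that ball, Eq. (7) with $\chi=\theta^2$ and the Cauchy-Schwarz inequality give $\int f^4\theta^4\le\int|\nabla\theta|^4$. A cutoff at radius $R$ contributes $O(1/R)$ to the right side. Thus $f\in L^4$, and since $-\nabla^2f\le Cf$, it tends to zero at infinity.

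Positivity of $f$ gives $h_\infty-\frac12\nabla_y^2-\mu\ge f^2$. We claim that $\mu$ lies strictly below the spectrum of $h_\infty$. For a parabola, test the inequality with the axial ground state times planar cutoffs that tend to $1$ and whose Dirichlet integrals tend to zero. For a constant, the borderline case is $-\frac12\nabla^2f=f^3$, which has no positive solution in $\mathbb R^3$ [19]. The claim follows, and the usual weighted estimates show that $f$ and its derivatives decay exponentially.

Set $\zeta=f+y\cdot\nabla_yf$. Differentiating the equation for $tf(x,ty)$ at $t=1$ gives $\mathcal L_\infty\zeta=-2(h_\infty-\mu)f$. This dilation is unitary and commutes with $h_\infty$, so
$$\langle\zeta,f\rangle=\langle\zeta,\mathcal L_\infty\zeta\rangle=0 .$$
Since $\mathcal L_\infty\ge0$ on $f^\perp$, the function $\mathcal L_\infty\zeta$ must be a multiple of $f$. Each $f(\cdot,y)$ is then a positive $L^2$ eigenfunction of $h_\infty$. This is impossible for a constant potential. For a parabola it gives $f=\phi(x)w(y)$ with Gaussian $\phi$, and Eq. (13) would force $\phi^2$ to be constant. This proves (i).

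Action minimizers with $\lambda=o(\omega)$ obey the same bound. The trial function $\phi_0e^{-(1+\lambda)\rho^2/2}$ gives $\int u^4=S^2\le C(1+\lambda)/\sqrt\omega=o(\sqrt\omega)$. If $m^2\ge c\omega$, then $-\nabla^2u\le Cm^2u$, and the mean-value inequality on a ball of radius $1/m$ gives the contradiction $\int u^4\ge cm$.

Choose $\lambda_{\max}=o(\omega)$ larger than $2\sqrt\omega$ and larger than twice the $\lambda$ of any metastable state. We call a solution *admissible* if it is metastable, or if it is an action minimizer with $\lambda\le\lambda_{\max}$. Admissible solutions exist for every $\lambda\in(0,\lambda_{\max}]$. They satisfy (8), have index at most one, and obey $m^2=o(\omega)$ uniformly.

*(ii) Excited axial modes are a small perturbation.* For $\kappa\ge1$ write $u=\kappa f(\xi,\eta)$ with $\xi=Jx$ and $\eta=\kappa y$. Put
$$b=\kappa^{-2},\qquad z=b(\lambda-1),\qquad s=\kappa^2/\omega,\qquad A_b=-\tfrac12\nabla_\eta^2+\tfrac12b^2\eta^2 .$$
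Equation (6) and the norm become
$$f=\mathcal Rf^3,\qquad \mathcal R=(A_b+z+bT)^{-1},\qquad n\equiv\int f^2=2\pi J|\Gamma| . \tag{14}$$
We now normalize the axial functions in the variable $\xi$, so that $\int\phi_R^4\,d\xi=1$. Let $\Pi$ project onto $\phi_L,\phi_R$, and let $\Pi^\perp=1-\Pi$. On functions radial in $\eta$ we use the Banach algebra norm
$$\|f\|_X=\|[f]\|_2+\|[f]\|_\infty,\qquad [f](\eta)=\|f(\cdot,\eta)\|_2+\|f(\cdot,\eta)\|_\infty .$$

On $L^2\cap L^\infty(d\xi)$ we have $\|e^{-tT}\|\le C$ and $\|e^{-tT}\Pi^\perp\|\le Ce^{-\omega t/2}$. For $\omega t\le1$ this follows from domination of $e^{-th}$ by the free heat kernel. For $\omega t>1$ it follows from the gap in (A) and from $L^2\to L^\infty$ smoothing over a time $1/\omega$.

The kernel of $e^{-tA_b}$ is positive and dominated by the free one. Its norm on $L^2$ and on $L^\infty$ is at most $2e^{-bt}$. Integrating over $t$ gives, on $X$,
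$$\|\mathcal R\Pi^\perp\|\le Cs,\qquad \|\mathcal R\Pi-(A_b+z)^{-1}\Pi\|\le CK . \tag{15}$$
The first bound holds for $\mathrm{Re}\,z\ge-2b$, and for each of the two parts of the norm separately. The second holds for $\mathrm{Re}\,z+b\ge c$.

*(iii) Along any sequence of admissible solutions with $U_0\to\infty$, the following limits hold in $X$, up to reflection:*
$$\begin{aligned}
&f\to0 &&\text{if }\lambda\to0 &&(\kappa=1),\\
&f-w_{\lambda_*}\phi_R\to0 &&\text{if }\lambda\to\lambda_*\in(0,\infty) &&(\kappa=1),\\
&f-W_1\phi_R\to0 &&\text{if }\lambda\to\infty &&(\kappa^2=\lambda-1).
\end{aligned} \tag{16}$$

To prove this, first take $\kappa=\max(1,m)$. Then $f\le1$, $s\to0$ and $0<z+b\le1$. By Eq. (15), $\sup[\Pi^\perp f]\le Cs\sup[f]$. On the range of $\Pi$ the $L^2$ and $L^\infty$ norms are uniformly equivalent, so $\sup[f]\le C\max f$. By (8), $[f]$ is nonincreasing in $|\eta|$ and
$$[f](\eta)\le C\min(1,m)\,e^{-b\eta^2/2}. \tag{17}$$
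If $m\to0$, then $\lambda\to0$ and $\|f\|_X\to0$.

Otherwise pass to a subsequence on which $m\ge c$ and $b,z$ converge. The amplitudes $w_j=\int\phi_jf\,d\xi$, with $j=L,R$, satisfy $(A_b+z)w_j=w_j^3+o(1)$ uniformly. Along a further subsequence they converge locally uniformly to bounded, nonnegative, radially nonincreasing solutions. These are not both zero, because $f$ attains its maximum at $\eta=0$.

On test functions $\phi_L\chi_L+\phi_R\chi_R$, the form of $b\mathcal L$ tends to the sum of the forms of $A_b+z-3w_j^2$. These two operators therefore have at most one negative direction in total. We distinguish two cases.

If the limit of $b$ is positive, Eq. (17) and (C) show that $\lambda$ has a positive finite limit. Each nonzero $w_j$ is then the corresponding rescaled planar solution.

If $b\to0$, the limit of $z$ is nonnegative. It cannot be zero, because bounded superharmonic functions in the plane are constant, and both $w_j$ would vanish. Thus $\lambda\to\infty$. At infinity $w_j$ tends to $0$ or to $\sqrt z$, and the second alternative would give infinitely many negative directions. By (B), each $w_j$ is $0$ or $W_z$.

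In both cases a nonzero $w_j$ is itself a negative direction, so exactly one amplitude survives. Monotonicity of $[f]$ makes the convergence uniform in $\eta$. If the limit of $b$ is positive, Eq. (17) gives convergence in $L^2$ as well. If $b\to0$, the semigroup bounds give $\|[f]\|_1\le C\|[f]^3\|_1$. Since $[f]$ is bounded, and small outside a fixed disk, $\|[f]\|_1$ stays bounded, and $L^2$ convergence follows again.

The three cases correspond to the three limits of $\lambda$ in Eq. (16). In each, the ratio between our $\kappa$ and the one stated there has a positive finite limit. This proves (iii).

*(iv) At small $\lambda$ there is exactly one bifurcation.* Here we follow the reduction of Kirr *et al.* [8], keeping the constants uniform in $U_0$. Set $\kappa=1$ and $\Phi_k=\pi^{-1/2}e^{-\eta^2/2}\phi_k$. Write $f=\alpha_0\Phi_0+\alpha_1\Phi_1+r$ with $r\perp\Phi_0,\Phi_1$.

By Eq. (15) and the gap of $h_\perp$, the resolvent on this complement is uniformly bounded on $X$ for complex $|\lambda|<1/2$. The contraction principle gives a unique small $r=O(|\alpha|^3)$, analytic in $(\alpha_0,\alpha_1,\lambda)$ on a fixed neighborhood of zero. By the symmetries $f\to-f$ and $x\to-x$, the two remaining equations take the form
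$$\alpha_0(\lambda-G_0)=0,\qquad \alpha_1(\lambda+2K-G_1)=0 . \tag{18}$$
The functions $G_0$, $G_1$ and $n$ are analytic in $(\alpha_0^2,\alpha_1^2,\lambda)$. Up to errors $O(e^{-c\omega}|\alpha|^2+|\alpha|^4)$,
$$G_0=\frac{\alpha_0^2+3\alpha_1^2}{4\pi},\qquad G_1=\frac{3\alpha_0^2+\alpha_1^2}{4\pi},\qquad n=\alpha_0^2+\alpha_1^2 .$$
By (iii) we can fix a small $\lambda_0$ such that, for large $U_0$, every admissible solution with $\lambda\le\lambda_0$ is of this form. Positivity gives $\alpha_0>0$, and hence $G_0=\lambda$.

For $\alpha_1=0$ the implicit function theorem gives a single even branch, on which $dn/d\lambda$ is close to $4\pi$. Along it, $\delta(\lambda)=\lambda+2K-G_1$ satisfies $\delta(0)=2K$ and $\delta'=-2+O(\lambda+e^{-c\omega})$. So $\delta$ has exactly one zero, at
$$\lambda_S=K[1+O(e^{-c\omega})],\qquad n(\lambda_S)=4\pi K[1+O(e^{-c\omega})]. \tag{19}$$
On this branch the odd function $\varphi=\partial f/\partial\alpha_1$ satisfies $\mathcal L\varphi=\delta\,\Phi_1$, so $\langle\varphi,\mathcal L\varphi\rangle=\delta$. The even function $f$ is always a negative direction. For $\lambda>\lambda_S$ the even solution thus has index at least two and is not admissible.

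For $\alpha_1\ne0$ we must solve $G_0=\lambda$ and $G_1=\lambda+2K$. This system has a unique small solution $(\alpha_0^2,\alpha_1^2)$, and both components increase with $\lambda$ at a rate close to $\pi$. By uniqueness it meets the even branch at $\lambda_S$. Real values $\pm\alpha_1\neq0$ therefore occur exactly for $\lambda>\lambda_S$.

Consequently the admissible solution is unique and even for $\lambda\le\lambda_S$. For $\lambda_S<\lambda\le\lambda_0$ the admissible solutions form one mirror pair. The norm $n(\lambda)$ increases continuously and strictly from zero.

*(v) Beyond $\lambda_0$ the pair continues uniquely, and its norm has a single maximum.* Linearize $f-\mathcal Rf^3$ at $w\phi_R$, where $w=w_\lambda$ with $b=1$, or $w=W_z$ with $b$ small. In the second case we may replace $A_b$ by $A_0$. Indeed, by the resolvent identity, $(A_b+z)^{-1}-(A_0+z)^{-1}$ is $O(b^2)$ on functions $g$ with $(1+\eta^2)g$ bounded in $L^2\cap L^\infty$.

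By Eq. (15) and (A), the linearization is then, up to a small error in norm, block triangular with respect to $\Pi^\perp$, $\phi_L$ and $\phi_R$. Its diagonal blocks are $1$, $1$ and $1-3(A+z)^{-1}w^2$, with $A=A_1$ or $A_0$. The last block is invertible by (B), (C) and the Fredholm alternative. The contraction principle therefore gives exactly one solution in a ball of fixed radius about $w\phi_R$, depending analytically on $z$.

Fix a large $\Lambda$, and then take $U_0$ large. Use the first construction on $[\lambda_0,\Lambda]$ and the second on $[\Lambda,\lambda_{\max}]$. By (iii), every admissible solution lies in the corresponding ball, up to reflection. There is thus exactly one admissible pair for each such $\lambda$, and neither member is even. The three ranges share their endpoints, so $n(\lambda)$ is continuous on $(0,\lambda_{\max}]$.

On $[\lambda_0,\Lambda]$ the derivative $\partial_\lambda f=-(1-3\mathcal Rf^2)^{-1}\mathcal Rf$ approaches $\phi_R\,\partial_\lambda w_\lambda$ uniformly. Hence $n'(\lambda)>0$ there, by (C).

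For $\lambda\ge\Lambda$ the planar norm is nearly constant, and a finer estimate is needed. Put $\kappa^2=\ell$, so that $\lambda-1=z\ell$, and let
$$\varepsilon=b^2+s=\ell^{-2}+\ell/\omega .$$
This parameter is uniformly small. Also $\varepsilon\ge\omega^{-2/3}$, so exponentially small terms are $O(\varepsilon^2)$.

By (B) and the implicit function theorem, $W_z$ extends analytically to a fixed complex disk about $z=1$, with $(1+\eta^2)W_z$ bounded in $L^2\cap L^\infty$. On this disk $W_z\phi_R$ solves Eq. (14) up to $O(\varepsilon)$. The contraction therefore gives $f=W_z\phi_R+r$, with $r$ analytic in $z$ and $\|r\|_X\le C\varepsilon$. With $r_R=\int\phi_Rr\,d\xi$,
$$n=\tfrac12a_2+2\int W_z\,r_R\,d^2\eta+O(\varepsilon^2). \tag{20}$$

For real $z$, the derivative $\dot W=\partial_zW_z$ obeys $(A_0+z-3W_z^2)\dot W=-W_z$. Pairing the equation $(A_b+z+bT)f=f^3$ with $\dot W\phi_R$ gives
$$\int W_z\,r_R=\frac{b^2}{2}\int\eta^2W_z\dot W-3\,\langle\dot WW_z^2\phi_R^3,\Pi^\perp r\rangle+O(\varepsilon^2).$$
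On the range of $\Pi^\perp$ we have $\mathcal R=(bT)^{-1}-\mathcal R(bT)^{-1}(A_b+z)$. Therefore, in $L^2$,
$$\Pi^\perp r=\mathcal R\Pi^\perp f^3=s\,W_z^3\,(T/\omega)^{-1}\Pi^\perp\phi_R^3+O(\varepsilon^2).$$

Centered at the right well, $T/\omega$ converges on test functions to the oscillator number operator, and hence in the strong resolvent sense. In our normalization, the squared overlap of the cubed oscillator ground state with level $2k$ is $\binom{2k}{k}16^{-k}$. Using the gap in (A), we obtain
$$\langle\phi_R^3,(T/\omega)^{-1}\Pi^\perp\phi_R^3\rangle\to\sum_{k\ge1}\frac{1}{2k}\binom{2k}{k}\frac1{16^k}=\ln(8-4\sqrt3)=\beta .$$
Scaling gives $\int\eta^2W_z^2=I_2/(4z)$ and $\int W_z^6=I_6z^2/2$. Equation (20) thus becomes
$$n=\frac{a_2}{2}-\frac{I_2}{8z^2\ell^2}-\frac{\beta I_6\,z\ell}{\omega}+o(\varepsilon). \tag{21}$$

The remainder divided by $\varepsilon$ is analytic and uniformly bounded on the disk, by Eq. (20). It tends to zero for real $z$ as $\varepsilon\to0$. By Vitali's theorem its derivatives at $z=1$ also tend to zero. Hence, at $\lambda=\ell+1$,
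$$\ell\,n'=\frac{I_2}{4\ell^2}-\frac{\beta I_6\ell}{\omega}+o(\varepsilon),\qquad \ell^2n''=-\frac{3I_2}{4\ell^2}+o(\varepsilon). \tag{22}$$

At any zero of $n'$ the first relation gives $\varepsilon\le C\ell^{-2}$, and the second then gives $n''<0$. Moreover $n'>0$ at $\lambda=\Lambda$ and $n'<0$ at $\ell=\sqrt\omega$. So $n'$ has exactly one zero $\lambda_C$ in this range, and
$$\lambda_C\sim\left(\frac{I_2\,\omega}{4\beta I_6}\right)^{1/3},\qquad n(\lambda_C)=\frac{a_2}{2}-\frac{3I_2+o(1)}{8\lambda_C^2}. \tag{23}$$

*(vi) An admissible solution $u_\lambda$ is metastable exactly when $\lambda<\lambda_C$.* By uniqueness, $u_\lambda$ is an action minimizer. Its norm $M(\lambda)=n(\lambda)/J$ is continuous, so concavity of $S$ and Eq. (11) give $F_M'(\lambda)=M(\lambda)-M$.

If $\lambda<\lambda_C$, the norm is strictly increasing, and $F_M$ with $M=M(\lambda)$ has a local minimum at $\lambda$. By Eq. (12), $u_\lambda$ is metastable.

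If $\lambda_C\le\lambda<\lambda_{\max}$, take $\lambda'$ slightly above $\lambda$ and rescale $u_{\lambda'}$ by a factor $t$ to the norm $M=M(\lambda)$. Then
$$\mathcal E[tu_{\lambda'}]=(t^2-\tfrac12t^4)S(\lambda')^2-M\lambda'\le F_M(\lambda')<F_M(\lambda)=\mathcal E[u_\lambda].$$
As $\lambda'\downarrow\lambda$ these states tend to $u_\lambda$ in $X$, and hence in the energy norm by Eq. (6). So $u_\lambda$ is not metastable.

Every metastable state is admissible with $\lambda<\lambda_{\max}$, and $M(\lambda)$ maps $(0,\lambda_C)$ one-to-one onto $(0,M(\lambda_C))$. This gives the three phases and the exact number of states in each. Equations (19) and (23), with $|\Gamma|=n/(2\pi J)$, give Eq. (4). The proof of Theorem 2 is complete.

These results can be compared with the reduced models, whose coupling is $g=\Gamma J$. The Josephson equations predict SSB at $|g|=2K$, which by Eq. (4) is exact up to an exponentially small relative error. Collapse occurs at $|g|\to a_2/4\pi\simeq0.931$, so $|\Gamma_C|$ falls only as $U_0^{-1/4}$. This contrast agrees with the trends computed in Ref. [6]. In the nonpolynomial Josephson equations of that paper, the transverse width of a fully localized cloud vanishes at $|g|=1$. The NPSE width, evaluated on the Gaussian well mode, vanishes at $|g|=1/\sqrt2$. Neither is the true limit.

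The correction in Eq. (4) comes from the competition in Eq. (21) between the transverse trap and virtual axial excitations. Gaussian variational estimates for a single flat trap display the same fractional powers [20], and the quintic term generated by such excitations is known from perturbation theory [21]. Here the remainder is controlled and the coefficient is exact.

We stress two limitations. First, the proof of Theorem 2 does not specify how large $U_0$ must be. At the moderate barriers of Ref. [6] we can guarantee only Theorem 1, whose constants we do not claim to be optimal. For a nearly flat guide its bounds are $1.06$ and $4$, while the known numerical threshold of the flat guide is about $1.35$ [22]. Second, collapse here means the absence of metastable states of the zero-range GPE. We do not describe the subsequent dynamics.

To conclude, consider $^7$Li atoms with $a_s=-1.45$ nm in a guide with $a_\perp=4\ \mu$m. If the axial zero-point energy of the double well is at most $\hbar\omega_\perp/2$, Eq. (3) guarantees a metastable condensate up to $N=1.1\times10^3$. By Eq. (9), no double well, lattice or other axial potential can hold one with $N\ge5.5\times10^3$.

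---

[1] M. Albiez *et al.*, Phys. Rev. Lett. **95**, 010402 (2005).

[2] A. Trenkwalder *et al.*, Nat. Phys. **12**, 826 (2016).

[3] J. L. Roberts *et al.*, Phys. Rev. Lett. **86**, 4211 (2001).

[4] A. Smerzi, S. Fantoni, S. Giovanazzi, and S. R. Shenoy, Phys. Rev. Lett. **79**, 4950 (1997).

[5] E. Sakellari, N. P. Proukakis, and C. S. Adams, arXiv:cond-mat/0407634.

[6] G. Mazzarella and L. Salasnich, arXiv:1008.4876.

[7] L. Salasnich, B. A. Malomed, and F. Toigo, arXiv:1003.3835; B. M. Miranda *et al.*, arXiv:2205.06881.

[8] E. Kirr, P. G. Kevrekidis, E. Shlizerman, and M. I. Weinstein, arXiv:nlin/0702038; E. Kirr, P. G. Kevrekidis, and D. E. Pelinovsky, arXiv:1012.3921; R. Fukuizumi and A. Sacchetti, J. Stat. Phys. **145**, 1546 (2011).

[9] J. Bellazzini, N. Boussaïd, L. Jeanjean, and N. Visciglia, Commun. Math. Phys. **353**, 229 (2017); S. Jin and Y. Hong, arXiv:2107.05185; X. Zhong, arXiv:2610.14585.

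[10] Y. E. Kim and A. L. Zubarev, arXiv:cond-mat/9803174; D. Pierotti and G. Verzini, Calc. Var. **56**, 133 (2017). The latter also gives an existence estimate analogous to Eq. (3) for bounded domains.

[11] B. Gidas, W.-M. Ni, and L. Nirenberg, Commun. Math. Phys. **68**, 209 (1979). For the uniform guide see Z. Chen, Y. Wang, J. Zhang, and X. Zhong, arXiv:2608.21724.

[12] J. Shatah, Commun. Math. Phys. **91**, 313 (1983); S. Dovetta, E. Serra, and P. Tilli, Math. Ann. **385**, 1545 (2023).

[13] P.-L. Lions, Ann. Inst. H. Poincaré C **1**, 109 and 223 (1984).

[14] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983); SIAM J. Math. Anal. **16**, 472 (1985); M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989).

[15] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983); Ann. Math. **120**, 89 (1984); B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).

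[16] M. Hirose and M. Ohta, Funkcial. Ekvac. **50**, 67 (2007).

[17] M. Bai, preprint arXiv:2612.26125, Theorem 1.1 and Eq. (4.1).

[18] A. Farina, J. Math. Pures Appl. **87**, 537 (2007).

[19] B. Gidas and J. Spruck, Commun. Pure Appl. Math. **34**, 525 (1981).

[20] T. Tsurumi, H. Morise, and M. Wadati, arXiv:cond-mat/9912470.

[21] K. Merloti *et al.*, Phys. Rev. A **88**, 061603(R) (2013).

[22] A. Gammal, L. Tomio, and T. Frederico, arXiv:cond-mat/0209177.
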